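\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{enumeratea}{\begin{enumerate}[\upshape a)]}{\end{enumerate}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\E}{\mathbb{E}}\newcommand{\pr}{\mathbb{P}}
\newcommand{\dC}{\mathbb{C}}\newcommand{\dR}{\mathbb{R}}
\newcommand{\dZ}{\mathbb{Z}}\newcommand{\dT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cH}{\mathcal{H}}
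\newcommand{\cZ}{\mathcal{Z}}\newcommand{\sM}{\mathscr{M}}

\begin{document}
\title[Sharp free energy asymptotics for DNLS]{Sharp free energy asymptotics and soliton selection for the discrete nonlinear Schr\"odinger equation in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Gibbs measure of the focusing discrete nonlinear Schr\"odinger equation on a torus with $N$ sites, in the scaling of Dey, Kirkpatrick and Krishnan. We find the optimal rate of convergence of the free energy in every dimension $d\ge1$ and for every power $p>1$. For $p<3$ the error is asymptotic to $\Lambda N^{-(p-1)/2}$, and we identify $\Lambda>0$ at every point of the phase diagram. For $p\ge3$ the error is $O(N^{-1}\log N)$, and this order is attained. We deduce that a typical function contains at most one soliton. On the transition curve the soliton is absent if $p<3$ and present if $p\ge3$. Finally, the conjectured uniqueness of the optimal mass fraction holds at each temperature for all but countably many couplings, but is false in general.
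\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}\label{sec:intro}

The focusing discrete nonlinear Schr\"odinger equation (DNLS)
\[
 \mathrm{i}\,\partial_t\psi=-\Delta\psi-|\psi|^{p-1}\psi,\qquad p>1,
\]
models light in waveguide arrays and condensates in periodic traps. Here $-\Delta$ is the nonnegative nearest neighbor Laplacian of $\dZ^d$, or of the torus $V=(\dZ/n\dZ)^d$ with $N=n^d$ sites. The linear term spreads mass out, and the nonlinear term gathers it into solitons. The flow conserves the mass $\norm{\psi}^2:=\sum_x|\psi_x|^2$ and the Hamiltonian
\[
 \cH(\psi):=\norm{\nabla\psi}^2-\frac{2}{p+1}\norm{\psi}_{p+1}^{p+1},
\]
where $\norm{\nabla\psi}^2$ is the sum of $|\psi_x-\psi_{x'}|^2$ over edges. On the torus it also preserves Lebesgue measure $d\psi$ on $\dC^V$, so Gibbs measures with a mass cutoff are invariant. We use the normalization of Dey, Kirkpatrick and Krishnan~\cite{DKK}, in which the energy of a soliton and the entropy of the radiation are both of order $N$.

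\begin{defn}[The model]
For $d\ge1$, $p>1$ and $\theta,\nu>0$, let
\[
 Z_N(\theta,\nu):=\int_{\norm{\psi}^2\le N}\exp\Big(-\theta\norm{\nabla\psi}^2+\frac{2\theta}{p+1}\Big(\frac{\nu}{N}\Big)^{(p-1)/2}\norm{\psi}_{p+1}^{p+1}\Big)\,d\psi ,
\]
and let $\mu_N$ be the probability measure on $\dC^V$ obtained by normalizing the integrand.
\end{defn}

For $d\ge3$, the limit of $N^{-1}\log Z_N$ was identified in~\cite{DKK} as a variational problem for the fraction of mass held by a soliton. In this article we determine the size of the next term, in all dimensions. This term also decides between competing optimizers, and so it tells us what a sample from $\mu_N$ looks like where phases coexist.

\section{Main Results}\label{sec:main}

Throughout, $q:=p+1$, and $p_m:=1+4/d$ is the mass critical power. We begin with the two functions that enter the limit.

\begin{defn}[Soliton energy]
For $m\ge0$, let $I(m):=\inf\{\cH(u):u\in\ell^2(\dZ^d),\ \norm{u}^2=m\}$. A minimizer is called a \emph{ground state} of mass $m$.
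\end{defn}

Weinstein~\cite{WEI99} proved that there is $R_p\in[0,\infty)$ such that $I=0$ on $[0,R_p]$ and $I<0$ on $(R_p,\infty)$, that $R_p>0$ if and only if $p\ge p_m$, and that ground states exist when $I(m)<0$.

\begin{defn}[Free field energy]
Let $\lambda(k):=4\sum_{i=1}^d\sin^2(\pi k_i)$ and
\[
 K(y):=\int_{[0,1]^d}\log(y+\lambda(k))\,dk,\qquad W(b):=\max_{y\ge0}\,(K(y)-yb)\quad(b>0).
\]
Let $L(b)$ be the maximizing $y$, and let $C_d:=K'(0)$, which is finite if and only if $d\ge3$.
\end{defn}

Thus $K'(L(b))=b$ for $b<C_d$, while $L(b)=0$ and $W(b)=K(0)$ for $b\ge C_d$. The function $W$ is convex and $C^1$, with $W'=-L$ and $W(0+)=\infty$. For $0\le a<1$ put
\[
 G(a):=W(\theta(1-a))+\frac{\theta}{\nu}I(a\nu),\qquad G_*:=\min G,\qquad F(\theta,\nu):=\log\frac{\pi}{\theta}-G_* .
\]
Let $\sM=\sM(\theta,\nu)$ be the compact set of minimizers of $G$, and let
\[
 a_\star:=\min\sM,\qquad \sM^+:=\{a\in\sM: I(a\nu)<0\}.
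\]

\subsection{Free energy limit}
Let $\xi$ be a complex Gaussian variable with density $\pi^{-1}e^{-|z|^2}$, and set
\[
 g:=\frac2q\Big(\frac\nu\theta\Big)^{(p-1)/2},\qquad \Lambda_0(b):=g\,\E|\sqrt b\,\xi|^q=g\,\Gamma(1+q/2)\,b^{q/2}.
\]
If $\theta\le C_d$ or $a_\star>0$, we define
\begin{equation}\label{eq:Lam1}
 \Lambda:=\Lambda_0(\theta(1-a_\star))=\frac{2\theta\nu^{(p-1)/2}}{p+1}\,\Gamma\Big(\frac{p+3}2\Big)(1-a_\star)^{(p+1)/2}.
\end{equation}
In the remaining case, $\theta>C_d$ and $a_\star=0$, we have $d\ge3$ and $p\ge p_m$ (Lemma~\ref{lem:G}), and we define
\begin{equation}\label{eq:Lam2}
 \Lambda:=\begin{cases}
 g\,\E\big|\sqrt{\theta-C_d}+\sqrt{C_d}\,\xi\big|^q & \text{if } p>p_m,\\[1ex]
 \displaystyle\sup_{w}\int_{\dT^d}\Big(g\,\E\big|w(t)+\sqrt{C_d}\,\xi\big|^q-|\nabla w(t)|^2\Big)dt & \text{if } p=p_m.
 \end{cases}
\end{equation}
Here $\dT^d=(\dR/\dZ)^d$, and the supremum is over $w\in H^1(\dT^d)$ with $\int|w|^2\le\theta-C_d$. Both expressions reduce to~\eqref{eq:Lam1} at $\theta=C_d$.

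\begin{thm}[Sharp asymptotics of the free energy]\label{thm:free}
Let $d\ge1$, $p>1$ and $\theta,\nu>0$.
\begin{enumeratea}
\item If $p<3$, then $0<\Lambda<\infty$ and
\[
 \log Z_N(\theta,\nu)=NF(\theta,\nu)+(\Lambda+o(1))\,N^{(3-p)/2}.
\]
\item If $p\ge3$, then $\log Z_N(\theta,\nu)=NF(\theta,\nu)+O(\log N)$. Moreover,
\[
 \log Z_N-NF\ \begin{cases}
 \ \ge \log N-O(1) & \text{if } \sM^+\ne\emptyset,\\
 \ =-\frac12\log N+O(1) & \text{if } \sM^+=\emptyset \text{ and } \theta<C_d,\\
 \ =(1-\frac2d)\log N+O(1) & \text{if } \sM^+=\emptyset \text{ and } \theta>C_d.
 \end{cases}
\]
\end{enumeratea}
\end{thm}

\begin{rem}
Theorem~2.3 of~\cite{DKK} states, for $d\ge3$, that $N^{-1}\log Z_N-F=O(N^{-2(d-2)/(3d)})$. For $p>1+\frac{4(d-2)}{3d}$, Theorem~\ref{thm:free} improves this by a power of $N$. For $p<1+\frac{4(d-2)}{3d}$ it shows that the stated rate cannot hold, although the limit $F$ is correct. Our proofs do not use the results of~\cite{DKK}.
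\end{rem}

\subsection{Phase transition curve}
It is conjectured in~\cite[Remark~2.5 and Section~10.1]{DKK} that $\sM$ is a single point whenever $a_\star>0$. The next result shows that this is true generically and false in general.

\begin{thm}[Structure of the minimizers]\label{thm:phase}
Let $d\ge1$.
\begin{enumeratea}
\item For all $p>1$ and $\theta>0$ there is $\nu_c=\nu_c(\theta)\in[0,\infty)$ such that $a_\star>0$ if and only if $\nu>\nu_c$. If $\theta<C_d$ or $p\ge p_m$, then $\nu_c>0$ and $\sM^+(\theta,\nu_c)\neq\emptyset$.
\item For all $p>1$ and $\theta>0$, the set $\sM(\theta,\nu)$ is a single point for all but countably many $\nu>\nu_c$.
\item There is $p_0<p_m$ with the following property. If $p_0<p<p_m$ and $\theta$ is large enough, then $\sM(\theta,\nu)$ has at least two points for some $\nu>\nu_c$.
\end{enumeratea}
\end{thm}

\subsection{Typical function}
Define the set of \emph{selected} mass fractions by
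\[
 \sM_{\rm sel}:=\begin{cases}\sM^+ & \text{if } p\ge3 \text{ and } \sM^+\ne\emptyset,\\ \{a_\star\} & \text{otherwise.}\end{cases}
\]
For $y>0$, let $\Psi^y_\infty$ be the complex Gaussian free field on $\dZ^d$ with covariance $(y-\Delta)^{-1}$.

\begin{thm}[At most one soliton]\label{thm:typical}
Let $d\ge1$, $p>1$ and $\theta,\nu,\eta>0$. Let $f$ be a bounded Lipschitz function of finitely many coordinates of $\dC^{\dZ^d}$. With $\mu_N$-probability tending to one, there are $a\in\sM_{\rm sel}$, $z\in V$ and a ground state $\varphi$ of mass $a\nu$, with $|\varphi|$ maximal at the origin, such that
\begin{equation}\label{eq:profile}
 \max_{x\in(-n/2,n/2]^d}\big|\sqrt{\nu/N}\,\psi_{z+x}-\varphi_x\big|\le\eta .
\end{equation}
(Here $\varphi=0$ if $a=0$.) If $y:=L(\theta(1-a))>0$, then in addition
\begin{equation}\label{eq:local}
 \Big|\frac1N\sum_{x\in V}f(\sqrt\theta\,\psi_{x+\cdot})-\E f(\Psi^y_\infty)\Big|\le\eta .
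\end{equation}
\end{thm}

\begin{rem}
At $\nu=\nu_c>0$ there is no soliton if $p<3$. If $p\ge3$, then Theorem~\ref{thm:phase}a) applies and there is exactly one. Since $\mu_N$ is translation invariant, \eqref{eq:local} also shows that $\sqrt\theta\,\psi$ converges locally in law to $\Psi^y_\infty$ whenever $\sM_{\rm sel}=\{a\}$ and $y>0$. In the soliton phase this covers every $\nu>\nu_c$ if $p<3$, and all but countably many $\nu>\nu_c$ if $p\ge3$.
\end{rem}

\section{Background, Literature Review and Heuristics}\label{sec:lit}

\subsection{Invariant measures}
Gibbs measures for the focusing NLS on the circle were constructed by Lebowitz, Rose and Speer~\cite{LRS88}, and their invariance was proved by Bourgain~\cite{B94}. The large volume limit on the line was studied by Rider~\cite{R02}, by Tolomeo and Weber~\cite{TW}, who found a phase transition, and by Seong and Sosoe~\cite{SS}. In higher dimensions the continuum construction breaks down~\cite{BS96}, which is one reason to work on a lattice.

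\subsection{The discrete NLS}
Chatterjee and Kirkpatrick~\cite{CK12} solved a regime in which the gradient term is negligible. Chatterjee~\cite{C14} proved a statistical form of soliton resolution for $p<p_m$. Besides~\cite{DKK}, the closest work is that of Krishnan and Ray~\cite{KR}. For $d\ge3$, $p>3$ (their exponent is our $q$) and $\nu\ne\nu_c$, they describe the local limits of $\mu_N$ by comparison with the spherical model~\cite{BK52,AK}. In the soliton phase they obtain a free field whose mass may be random. They expect this mass to be deterministic, and they leave the critical curve open. Theorems~\ref{thm:phase} and~\ref{thm:typical} confirm the expectation outside a countable set of couplings, and show that a soliton is present on the curve.

Part c) of Theorem~\ref{thm:phase} comes from a competition between wide and narrow solitons. Such bistability was observed for the one-dimensional DNLS in~\cite{LST,MW}. Non-uniqueness of ground states for powers just below the mass critical one has been proved on polygons~\cite{DST} and on compact metric graphs~\cite{DG}.

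\subsection{Heuristics and method}
Two effects compete beyond the leading order. The nonlinearity, evaluated on radiation with mass $b$ per site, contributes $\Lambda_0(b)N^{(3-p)/2}$ to $\log Z_N$. This favors a small soliton. The choice of a position for the soliton contributes $\log N$. The first effect dominates exactly when $p<3$.

As in~\cite{CK12,C14,DKK,KR}, we separate the few sites at which the field is large. We fix the values there and choose a chemical potential that depends on them. What remains is a uniformly log-concave integral, which we bound by an infimal convolution inequality. Related transportation bounds are used for the mean-field approximation in~\cite{Aug}. No uniqueness or nondegeneracy of ground states is needed. When the radiation is massless this convexity is lost, and we use Gaussian isoperimetry instead.

\subsection{Notations}
Constants $c,C>0$ depend only on $d,p,\theta,\nu$ and on quantities declared fixed. Dependence on $\eps$ is written $C_\eps$. We take $n$ large and put
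\[
 \tau:=\theta/\nu,\quad M:=\tau N,\quad r_N:=N^{(3-p)/2},\quad Q_y(h):=\norm{\nabla h}^2+y\norm{h}^2 .
\]
We work with $\phi=\sqrt\theta\,\psi$, so that $\phi/\sqrt M=\sqrt{\nu/N}\,\psi$. The \emph{ball} is $\{\norm{\phi}^2\le\theta N\}$. Define
\begin{gather*}
 U(\phi):=\tfrac2q M\norm{\phi/\sqrt M}_q^q=g\,r_N N^{-1}\norm{\phi}_q^q,\\
 \cZ(\cA):=\pi^{-N}e^{NG_*}\int_{\cA\cap\text{ball}}e^{-\norm{\nabla\phi}^2+U(\phi)}\,d\phi .
\end{gather*}
Then $\cZ:=\cZ(\dC^V)=Z_Ne^{-NF}$, and $\phi$ lies in $\cA$ with probability $\cZ(\cA)/\cZ$.

\subsection{Organization of the paper}
Sections~\ref{sec:GFF} and~\ref{sec:soliton} collect the Gaussian and the variational estimates. Section~\ref{sec:feconv} bounds the partition function. Sections~\ref{sec:phases} and~\ref{sec:typ} study the minimizers of $G$ and the nearly optimal configurations. The theorems are proved in Section~\ref{sec:pfs}, and Section~\ref{sec:disc} lists what remains open.

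\section{Gaussian Free Field}\label{sec:GFF}

For $y>0$, let $\Psi^y$ have density proportional to $e^{-Q_y}$ on $\dC^V$. Its variance at a site is
\[
 b_N(y):=\frac1N\sum_{k\in V}\frac1{y+\lambda(k/n)}=K'(y)+O(y^{-2}n^{-1}).
\]
For fixed $y$ the error decays faster than any power of $n$, since the summand is smooth and periodic. Let $\Psi^\perp$ have density proportional to $e^{-Q_0}$ on the space of zero-average vectors.

\subsection{The determinant}
\begin{lem}\label{lem:det}
Uniformly in $y>0$ and $n$,
\[
 0\le NK(y)-\log\det(y-\Delta)=\log_+\frac1{n^2y}+O(1).
\]
\end{lem}
\begin{proof}
For $z>0$ define $\alpha(z)>0$ by $z=2\cosh\alpha-2$. The identity $\prod_{k=0}^{n-1}(z+4\sin^2(\pi k/n))=e^{n\alpha}(1-e^{-n\alpha})^2$ gives
\[
 \int_0^1\log(z+4\sin^2\pi t)\,dt-\frac1n\sum_{k=0}^{n-1}\log\Big(z+4\sin^2\frac{\pi k}n\Big)=-\frac2n\log(1-e^{-n\alpha(z)}).
\]
Replace sums by integrals in $\log\det(y-\Delta)$, one coordinate at a time. Step $j$ adds
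\[
 -2\sum_k\int\log\big(1-e^{-n\alpha(y+\lambda(t/n,\,0,\,k/n))}\big)\,dt\ge0,
\]
where $t\in[-n/2,n/2]^{j-1}$ and $k\in\dZ^{d-j}\cap(-n/2,n/2]^{d-j}$. Here $n\alpha\ge c(|t|+|k|)$. Hence the total is bounded, apart from the term $j=1$, $k=0$. That term is $-2\log(1-e^{-n\alpha(y)})$, and $\alpha(y)\asymp\sqrt y$ for $y\le1$.
\end{proof}

On the ball we have $1\le e^{y(\theta N-\norm\phi^2)}$. So for every $y>0$,
\begin{equation}\label{eq:basic}
 \cZ(\cA)\le C\max\Big(1,\frac1{n^2y}\Big)\,e^{N(G_*+\theta y-K(y))}\,\E\big[e^{U(\Psi^y)};\Psi^y\in\cA\big].
\end{equation}
Letting $y\to0$ in Lemma~\ref{lem:det}, the product of the nonzero eigenvalues of $-\Delta$ is of order $n^2e^{NK(0)}$. Write $\phi$ as its average $w_0$ plus a zero-average vector. If $G_*=K(0)$, we obtain
\begin{equation}\label{eq:zero}
 \cZ(\cA)\asymp N^{1-2/d}\int_\dC\E\big[e^{U(w_0+\Psi^\perp)};\ w_0+\Psi^\perp\in\cA\cap\text{ball}\big]\,dw_0 .
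\end{equation}

\subsection{Concentration}
Let $X$ have density proportional to $e^{-Q}$, where $Q$ is a positive definite Hermitian form. We use three standard facts; see~\cite{Led} for the first two and~\cite{BG} for the third.
\begin{enumerate}[\upshape (G1)]
\item If $\cG$ is compact, $\pr(X\in\cG)\ge1/2$ and $T:=\min_{X'\in\cG}Q(X-X')$, then $\pr(T\ge t)\le e^{-t}$.
\item If $|\Phi(x)-\Phi(x')|^2\le\ell\,Q(x-x')$, then $\pr(|\Phi(X)-\E\Phi(X)|\ge t)\le2e^{-t^2/\ell}$.
\item $\log\E e^{\Phi(X)}\le\E\sup_h\{\Phi(X+h)-Q(h)\}$.
\end{enumerate}

\begin{lem}\label{lem:moment}
Let $D\ge0$ be $C^1$, with $D(x+h)\le D(x)+dD(x)h+\eps Q(h)$ for all $x,h$ and some $\eps\le1/4$. Then $\log\E e^{2D(X)}\le2(1+4\eps)\E D(X)$.
\end{lem}
\begin{proof}
Apply the hypothesis to real multiples of $h$. Since $D\ge0$, we get $|dD(x)h|^2\le4\eps D(x)Q(h)$, and so $D(x+h)\le(\sqrt{D(x)}+\sqrt{\eps Q(h)})^2$. Therefore $\sup_h\{2D(x+h)-Q(h)\}\le2D(x)/(1-2\eps)$. Now use (G3).
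\end{proof}

\begin{lem}\label{lem:density}
Let $h\in\dC^V$ and $y>0$. Let $\bar m$ and $s^2$ be the mean and variance of $\norm{h+\Psi^y}^2$. The density of this variable is at most $1/s$, and it is at least $c/s$ on $[\bar m-cs,\bar m+cs]$, for a universal $c>0$.
\end{lem}
\begin{proof}
In the Fourier basis the variable is a sum of independent multiples of variables $|z+\xi|^2$. Such a variable has density proportional to $e^{-t}I_0(2|z|\sqrt t)$, with $I_0$ the modified Bessel function. This is log-concave, because $I_0(2\sqrt t)=\prod_j(1+t/t_j)$ with all $t_j>0$. So the sum has a log-concave density.

After normalizing to mean $0$ and variance $1$, such a density is at most $1$, is at least $1/8$ at $0$, and gives probability at least $1/e$ to each half-line~\cite[Lemmas~5.4 and~5.5]{LV}. By Chebyshev's inequality it is then bounded below at some point of $[1/(2e),4]$, and at some point of $[-4,-1/(2e)]$. Log-concavity gives the lower bound in between.
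\end{proof}

\begin{lem}\label{lem:LLN}
Let $d\ge3$, and let $\Pi$ be the spectral projection of $-\Delta$ onto $(0,1/\log N]$.
\begin{enumeratea}
\item There are compact sets $\cG_N=-\cG_N$ of zero-average vectors with $\pr(\Psi^\perp\in\cG_N)\to1$, such that every sequence $X\in\cG_N$ satisfies $\norm{\Pi X}^2=o(N)$ and
\begin{equation}\label{eq:LLN}
 \frac1N\sum_xf(x/n,X_x)\to\int_{\dT^d}\E f(t,\sqrt{C_d}\,\xi)\,dt
\end{equation}
for all continuous $f$ with $|f(t,z)|\le C(1+|z|^q)$.
\item For $\eps>0$, the bounds $U(\Psi^y)\le(\Lambda_0(C_d)+\eps)r_N$ and $\norm{\Psi^y}_\infty\le\log N$ hold with probability tending to one, uniformly in $y\ge n^{-2}$.
\end{enumeratea}
\end{lem}
\begin{proof}
The reciprocals of the eigenvalues in $(0,t]$ sum to at most $CNt^{(d-2)/2}$. Hence $\E\norm{\Pi\Psi^\perp}^2=o(N)$. Also the variance at a site tends to $C_d$ for $\Psi^\perp$, and is at most $C_d+o(1)$ for $\Psi^y$. Both covariance operators have norm at most $Cn^2$. By the Gaussian Poincar\'e inequality, the average in~\eqref{eq:LLN} has variance $O(n^{2-d})$ if $f$ is smooth with compact support or if $f=|z|^q$. This and a union bound give b). For a), impose these convergences on $X$ and $-X$ for a countable dense family of $f$ and for $|z|^q$, with a tolerance tending slowly to zero.
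\end{proof}

\section{Soliton Solutions and Minimal Energy}\label{sec:soliton}

\subsection{Analysis of the minimal energy}
\begin{lem}\label{lem:I}
The function $I$ is continuous and concave, and $I(m)\ge-\frac2qm^{q/2}$. It is strictly concave on $(R_p,\infty)$. Let $m>R_p$.
\begin{enumeratea}
\item A ground state $\varphi$ of mass $m$ decays exponentially and solves $(\omega-\Delta)\varphi=|\varphi|^{p-1}\varphi$, where
\begin{equation}\label{eq:omega}
 \omega m=-I(m)+\tfrac{p-1}q\norm{\varphi}_q^q>0 .
\end{equation}
If $I$ is differentiable at $m$, then $\omega=-I'(m)$.
\item If $\norm{u_j}^2\to m$ and $\cH(u_j)\to I(m)$, then a subsequence of translates of $u_j$ converges in $\ell^2$ to a ground state.
\end{enumeratea}
\end{lem}
\begin{proof}
$I$ is the infimum over unit vectors $u$ of the concave functions $t\mapsto\cH(\sqrt t\,u)$, and $\norm u_q\le\norm u$. The equation for $\varphi$ is the Lagrange equation, and pairing it with $\varphi$ gives~\eqref{eq:omega}. The strictly concave function $t\mapsto\cH(\sqrt{t/m}\,\varphi)$ touches $I$ from above at $m$, with slope $-\omega$. This gives strict concavity and the formula for $\omega$. Outside a finite set, $|\varphi_x|^{p-1}\le\omega/2$, and so $(2d+\omega/2)|\varphi_x|\le\sum_{x'\sim x}|\varphi_{x'}|$. Iterating gives the decay.

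For b), note that $\cH(u_j)\ge-\norm{u_j}_\infty^{p-1}\norm{u_j}^2$. So a subsequence of translates has a weak limit $\varphi$ of mass $m_1>0$. The Brezis--Lieb lemma gives $I(m)\ge\cH(\varphi)+I(m-m_1)$. Since $\cH(\sqrt t\,u)\le t^{q/2}\cH(u)$ for $t\ge1$, we have $I(m')\ge(m'/m)^{q/2}I(m)$ for $m'\le m$. If $m_1<m$, this yields $I(m_1)+I(m-m_1)>I(m)$, a contradiction. So $m_1=m$ and the convergence is strong.
\end{proof}

\begin{lem}\label{lem:G}
\begin{enumeratea}
\item If $a\in\sM^+$, then $I$ is differentiable at $a\nu$ and $-I'(a\nu)=L(\theta(1-a))>0$. Conversely, if $0<a\in\sM$ and $L(\theta(1-a))>0$, then $a\in\sM^+$.
\item If $a_\star>0$, then $\sM=\sM^+$.
\item If $\theta\ge C_d$ and $a_\star=0$, then $G_*=K(0)$ and $\nu(1-C_d/\theta)\le R_p$.
\end{enumeratea}
\end{lem}
\begin{proof}
$G$ is the sum of a $C^1$ function and a concave one. At an interior minimum the concave part cannot have a corner, so $G'(a)=0$. Also $I'(m)\le I(m)/m$. For the converse, $W(\theta(1-a))>W(\theta)\ge G_*$ forces $I(a\nu)<0$. Part b) holds because $I(a\nu)=0$ implies $G(a)\ge G(0)$. For c), use $G(1-C_d/\theta)\ge G(0)$.
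\end{proof}

\subsection{Comparison with the continuum}
There is a constant $C_0\ge1$ such that every $u\in\dC^V$ can be cut into finitely supported functions $u_1,\dots,u_{2^d}$ on $\dZ^d$ with
\begin{equation}\label{eq:IMS}
 \sum_j\norm{u_j}^2=\norm u^2,\quad \sum_j\norm{u_j}_q^2\ge\norm u_q^2,\quad \sum_j\norm{\nabla u_j}^2\le Q_{C_0n^{-2}}(u).
\end{equation}
Indeed, take $u_j=\chi_ju$, where $\sum\chi_j^2=1$ and each $\chi_j$ is $(C/n)$-Lipschitz and vanishes on a hyperplane in each direction. The second bound is the triangle inequality in $\ell^{q/2}$. The third is the IMS localization formula. We write $E(u):=\norm{\nabla u}^2$ on $\dZ^d$, and $E(u):=Q_{C_0n^{-2}}(u)$ on $V$.

For $1<p\le p_m$ let $\alpha:=d/2-d/q\in(0,1)$. Let $A_q$ be the best constant in the Gagliardo--Nirenberg inequality $\norm f_{L^q}\le A_q\norm{\nabla f}^\alpha\norm f^{1-\alpha}$ on $\dR^d$. For $p=p_m$ we have $\alpha=2/q$, and we define the continuum critical mass $R_c$ by $\frac2qA_q^qR_c^{2/d}=1$.

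\begin{lem}\label{lem:GNS}
Let $1<p\le p_m$. On both $\dZ^d$ and $V$,
\begin{equation}\label{eq:GNS}
 \norm u_q\le A_qE(u)^{\alpha/2}\norm u^{1-\alpha}+CE(u)^{1/2}\le C E(u)^{\alpha/2}\norm u^{1-\alpha}.
\end{equation}
If $p=p_m$ and $R'<R_c$, there are $\beta,\beta'>0$ such that
\begin{equation}\label{eq:gap}
 \tfrac2q\norm u_q^q\le(1-\beta')E(u)\qquad\text{whenever }\norm u^2\le R',\ E(u)\le\beta .
\end{equation}
\end{lem}
\begin{proof}
On $\dZ^d$, let $\tilde u$ be the multilinear interpolation of $u$. By Jensen's inequality, $\norm{\tilde u}\le\norm u$ and $\norm{\nabla\tilde u}\le\norm{\nabla u}$. The $L^q$ distance between $\tilde u$ and the piecewise constant extension of $u$ is at most $C\norm{\nabla u}_q\le C\norm{\nabla u}$. This gives the first inequality on $\dZ^d$. It passes to $V$ by~\eqref{eq:IMS} and the inequalities of Minkowski and H\"older. The second follows from $E(u)\le C\norm u^2$. Finally, for $p=p_m$ the first inequality gives $\frac2q\norm u_q^q\le E(u)\big((R'/R_c)^{2/(dq)}+CE(u)^{(1-\alpha)/2}\big)^q$.
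\end{proof}

\begin{lem}\label{lem:strict}
$R_{p_m}<R_c$.
\end{lem}
\begin{proof}
Let $p=p_m$. The constant $A_q$ is attained by a multiple $f$ of a positive bounded $H^1$ solution of $-\Delta f+f=f^p$ (see~\cite{WEI82}; it is explicit for $d=1$). By the equation, $f\in H^3$. Choose the multiple so that $\norm f^2=R_c$. Then $\norm{\nabla f}^2=\frac2q\norm f_q^q$.

Let $f_\eps$ be obtained by restricting the Fourier transform of $f$ to $[-\pi/\eps,\pi/\eps]^d$. Then $\norm{f-f_\eps}_{H^1}=o(\eps^2)$. For $t\in[0,1]^d$ put $u^t_x:=\eps^{d/2}f_\eps(\eps(x+t))$. By the sampling theorem, $\norm{u^t}^2=\norm{f_\eps}^2\le R_c$ and
\[
 \norm{\nabla u^t}^2=\sum_i\int4\sin^2(\eps k_i/2)\,|\hat f_\eps(k)|^2dk\le\eps^2\norm{\nabla f}^2-c\,\eps^4 ,
\]
since $4\sin^2(s/2)\le s^2-cs^4$ for $|s|\le\pi$. On the other hand, by the Sobolev embedding,
\[
 \int_{[0,1]^d}\norm{u^t}_q^q\,dt=\eps^2\norm{f_\eps}_q^q=\eps^2\norm f_q^q+o(\eps^4).
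\]
So $\cH(u^t)<0$ for some $t$ when $\eps$ is small.
\end{proof}

The next lemma shows that $I$ need not be differentiable, contrary to~\cite[Lemma~5.9]{DKK}.

\begin{lem}\label{lem:corner}
There is $p_0<p_m$ such that, for $p_0<p<p_m$, the function $I$ is not differentiable at some $m_0>0$.
\end{lem}
\begin{proof}
We display the dependence on $p$. Fix $R'\in(R_{p_m},R_c)$, and take $\beta,\beta'$ from~\eqref{eq:gap}. As $p\to p_m$, $\cH_p\to\cH_{p_m}$ uniformly on $\{\norm u^2\le R'\}$. Also $I_{p_m}(R')<0$. So for $p<p_m$ close to $p_m$, and for $\norm u^2\le R'$,
\[
 \norm{\nabla u}^2=\beta\ \Longrightarrow\ \cH_p(u)>0,\qquad \norm{\nabla u}^2\le\beta\ \Longrightarrow\ \cH_p(u)>I_p(R').
\]
Suppose that $I_p$ is differentiable, hence $C^1$, on $(0,R']$. Since $R_p=0$, ground states exist for all masses. By Lemma~\ref{lem:I}a), those of mass $m$ have a common value of $\norm{\nabla\varphi}^2$, which is continuous in $m$. This value is at most $4dm$. It never equals $\beta$, and it exceeds $\beta$ at $m=R'$. This contradicts the intermediate value theorem.
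\end{proof}

\subsection{The action}
For $p<p_m$ and $y\ge0$, define
\[
 \sigma(y):=\inf_{0\ne u\in\ell^2(\dZ^d)}\frac{Q_y(u)}{\norm u_q^2},\qquad \Sigma(y):=\frac{p-1}q\,\sigma(y)^{q/(p-1)},\qquad\gamma:=\frac2{p-1}-\frac d2>0 .
\]
Also put $\Theta(y):=\theta y-K(y)+K(0)$.

\begin{lem}\label{lem:action}
Let $p<p_m$. Then $\sigma$ is an increasing bijection of $[0,\infty)$, $\sigma(y)\ge y$, and $\Sigma(y)\asymp y^{1+\gamma}$ on $(0,1]$. On $V$ we have $Q_{y+C_0n^{-2}}(h)\ge\sigma(y)\norm h_q^2$. If $G_*=K(0)$, then $\Theta(y)\le\tau\Sigma(y)$ for all $y\ge0$.
\end{lem}
\begin{proof}
Clearly $\sigma$ is concave and $\sigma(y)\ge y$. By~\eqref{eq:GNS} and a test function of width $y^{-1/2}$, $\sigma(y)\asymp y^{1-\alpha}$ on $(0,1]$. Note that $(1-\alpha)q/(p-1)=1+\gamma$. The bound on $V$ follows from~\eqref{eq:IMS}.

For the last claim, fix $u$ with $\norm u_q=1$ and let $\Xi(y):=\Theta(y)-\tau\frac{p-1}qQ_y(u)^{q/(p-1)}$. We must show that $\Xi\le0$. We have $\Xi(0)\le0$ and $\Xi(\infty)=-\infty$. Suppose that the maximum is attained at $\omega>0$, and put $\varphi:=Q_\omega(u)^{1/(p-1)}u$. Then
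\[
 \cH(\varphi)+\omega\norm\varphi^2=\tfrac{p-1}qQ_\omega(u)^{q/(p-1)},
\]
and $\Xi'(\omega)=0$ reads $\theta=K'(\omega)+\tau\norm\varphi^2$. Hence
\[
 \Xi(\omega)=K(0)-W(K'(\omega))-\tau\cH(\varphi)\le K(0)-G(\norm\varphi^2/\nu)\le0.\qedhere
\]
\end{proof}

\section{Convergence of the Free Energy}\label{sec:feconv}

We split $\dC^V$ into the set of \emph{flat} functions $\cF_\rho:=\{\norm\phi_q<\rho\sqrt M\}$ and its complement. Fix $\eps\in(0,1/4]$. The other parameters are chosen as follows.
\begin{itemize}
\item If $\theta<C_d$, then $\rho:=0$, so that $\cF_\rho=\emptyset$, and $y_0:=\min(1,L(\theta)/2)$.
\item If $\theta\ge C_d$, then either $\rho\in(0,1]$ is fixed, or $p<3$ and $\rho=N^{-\kappa}$. We put $y_0:=c_0\rho^{2q}$, where $c_0\le\min(1,1/(2\nu))$ is chosen in Lemma~\ref{lem:slack}.
\end{itemize}
Define $\delta$ by $p\,\delta^{p-1}=\eps y_0$, and let $J:=\lceil\nu\delta^{-2}\rceil$. When $\rho$ is fixed, so are $y_0,\delta,J$. Otherwise we fix $\kappa=\kappa(d,p)>0$ so small that
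\begin{equation}\label{eq:kappa}
 J y_0^{-d}\log N=o(r_N),\qquad Jy_0^{-2}=o(\sqrt n),\qquad N^{1/q}=o(\rho\sqrt N).
\end{equation}

\subsection{Upper bound outside the flat set}
A \emph{core} is a pair $(S,\zeta)$ with $S\subset V$ and $\zeta\in\dC^S$, such that $|\zeta_x|>\delta$ on $S$, $\norm\zeta^2<\nu$ and $\norm\zeta_q^q\ge\rho^q/2$. Thus $|S|\le J$. Its \emph{fiber} is the set of $\phi$ in the ball with $\phi=\sqrt M\zeta$ on $S$ and $|\phi_x|\le\delta\sqrt M$ off $S$. Since $\nu\delta^{p-1}\le\rho^q/2$ when $\rho>0$, almost every $\phi\notin\cF_\rho$ in the ball lies in a fiber. Let
\[
 \cZ_{S,\zeta}(\cB):=\pi^{-N}e^{NG_*}\int_{\text{fiber}\,\cap\,\cB}e^{-M\cH(\phi/\sqrt M)}\,d\phi_{S^c}.
\]
Summing over $S$ and integrating over $\phi_S$ gives
\begin{equation}\label{eq:sum}
 \cZ(\cB\setminus\cF_\rho)\le N^{CJ}\sup_{(S,\zeta)}\cZ_{S,\zeta}(\cB).
\end{equation}

We attach a profile and a chemical potential to each core. Let $v(z):=\frac2q|z|^q$. Let $v_\delta(z):=v(z)$ for $|z|\le\delta$, and $v_\delta(z):=\delta^{p-1}|z|^2-\frac{p-1}q\delta^q$ for $|z|>\delta$. Then $v_\delta$ is convex and $C^1$, and $v_\delta\le v$. Almost everywhere, its Hessian is at most $2p\delta^{p-1}=2\eps y_0$, and its Laplacian is at most $2q|z|^{p-1}$. Put
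\[
 \cH^S(u):=\cH(u)+\sum_{x\notin S}(v-v_\delta)(u_x).
\]
For $y\ge y_0$, the function $\cH^S(u)+y\norm u^2$ is uniformly convex on $\{u\in\dC^V:u_S=\zeta\}$. Its minimizer $u^y$ is continuous in $y$. Off $S$ it solves $(y-\Delta)u=\min(|u|,\delta)^{p-1}u$, so $(2d+y/2)|u_x|\le\sum_{x'\sim x}|u_{x'}|$ there. By the maximum principle,
\begin{equation}\label{eq:decay}
 |u^y_x|\le\sqrt\nu\,(1+y/4d)^{-\operatorname{dist}(x,S)},
\end{equation}
and $u^y=0$ if $S=\emptyset$. In particular, $K'(y)+\tau\norm{u^y}^2\to\tau\norm\zeta^2<\theta$ as $y\to\infty$.

Let $y=y(S,\zeta)$ be the smallest $y\ge y_0$ with $K'(y)+\tau\norm{u^y}^2\le\theta$, and write
\[
 u:=u^y,\qquad b:=K'(y),\qquad m:=\norm u^2,\qquad a:=m/\nu .
\]
Then $b\le\theta(1-a)$. We call the core \emph{slack} if this inequality is strict. In that case $y=y_0$. There are no slack cores if $\theta<C_d$, because then $K'(y_0)>\theta$.

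In each direction there is a layer of edges at distance at least $n/(4J)$ from $S$. Cut the torus along these layers and extend $u$ by zero. This gives $\hat u\in\ell^2(\dZ^d)$ with the same $\ell^2$ and $\ell^q$ norms as $u$. By~\eqref{eq:decay} and~\eqref{eq:kappa}, $|\cH(\hat u)-\cH(u)|\le N^{-2}$. Define the \emph{excess} of the core by
\[
 \cE:=W(b)+\tau\cH(\hat u)-G_*+\tau\sum_{x\notin S}(v-v_\delta)(u_x).
\]
Since $W$ is nonincreasing,
\begin{equation}\label{eq:excess}
 \cE\ge\big[G(a)-G_*\big]+\tau\big[\cH(\hat u)-I(m)\big]+\tau\sum_{x\notin S}(v-v_\delta)(u_x),
\end{equation}
and all three terms are nonnegative.

\begin{lem}\label{lem:slack}
The constant $c_0$ can be chosen, independently of $\rho$ and $\eps$, so that every slack core has $\cE\ge4\theta y_0$.
\end{lem}
\begin{proof}
The idea is to move some mass from the radiation to the core. Let $y_1:=c_1\rho^q$ with $c_1:=\min(1,\frac{\tau(p-1)}{4q\theta})$, and require $c_0\le c_1/2$. Since $K''\le-c$ on $(0,1]$, we have $b-K'(y_1)\ge c_2y_1$. Put $t:=c_2y_1/\theta\le1$. Then $L(b-t\theta)\le y_1$, and so $W(b-t\theta)\le W(b)+t\theta y_1$.

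The function $\sqrt{1+t}\,\hat u$ has mass $(1+t)m$, and $\theta-\tau(1+t)m\ge b-t\theta>0$. Its energy is at most $(1+t)\cH(\hat u)-\frac{p-1}qt\norm u_q^q$, and $\norm u_q^q\ge\rho^q/2$. Therefore
\[
 G_*\le W(b)+t\theta y_1+\tau(1+t)\cH(\hat u)-\tau\tfrac{p-1}{2q}t\rho^q .
\]
Now $W(b)+\tau\cH(\hat u)-G_*\le\cE$. Also $\tau\cH(\hat u)\le\cE$, because $W(b)\ge W(\theta)\ge G_*$. Hence $2\cE\ge\tau\frac{p-1}{4q}t\rho^q$, that is, $\cE\ge c_3\rho^{2q}$ with $c_3$ independent of $c_0$. Take $c_0\le c_3/(4\theta)$.
\end{proof}

\begin{prop}\label{prop:core}
For a core $(S,\zeta)$, let $X$ have density proportional to $e^{-Q_y}$ on the vectors that vanish on $S$. For large $N$, uniformly in the core and in the Borel set $\cB$,
\[
 \cZ_{S,\zeta}(\cB)\le\exp\Big(-\tfrac12N\cE+(\Lambda_0(b)+C\eps)r_N+C_\eps Jy_0^{-d}\Big)\,\pr\big(\sqrt M\,u+X\in\cB\big)^{1/2}.
\]
\end{prop}
\begin{proof}
On the fiber, $\cH(\phi/\sqrt M)=\cH^S(\phi/\sqrt M)$. Write $\phi=\sqrt M\,u+X$. Since $u$ is a critical point,
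\[
 M\cH^S(\phi/\sqrt M)+y\norm\phi^2=M(\cH^S(u)+ym)+Q_y(X)-D(X),
\]
where
\[
 D(X):=M\sum_{x\notin S}\Big[v_\delta\big(u_x+X_x/\sqrt M\big)-v_\delta(u_x)-dv_\delta(u_x)X_x/\sqrt M\Big]\ge0 .
\]
The Schur complement formula and Hadamard's inequality give
\[
 \det(y-\Delta)\le(y+2d)^{|S|}\det\big((y-\Delta)|_{S^c}\big).
\]
With Lemma~\ref{lem:det}, we obtain
\begin{equation}\label{eq:fiber}
 \cZ_{S,\zeta}(\cB)\le C(y+2d)^{|S|}e^{N\Omega}\,\E\big[e^{D(X)-y(\theta N-\norm\phi^2)};\ \phi\in\cB\cap\text{ball}\big],
\end{equation}
where $\Omega:=G_*+\theta y-K(y)-\tau(\cH^S(u)+ym)$. Since $W(b)=K(y)-yb$, Lemma~\ref{lem:slack} gives
\[
 \Omega\le-\cE+y(\theta(1-a)-b)+\tau N^{-2}\le-\tfrac34\cE+\tau N^{-2}.
\]
Moreover $W(b)\ge K(y)-1$ and $\cH(\hat u)\ge-C$, so $\log(y+2d)\le\cE+C$. As $|S|\le N/4$, the factor in front of the expectation in~\eqref{eq:fiber} is at most $\exp(-\frac12N\cE+CJ)$.

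By the bound on the Hessian of $v_\delta$, Lemma~\ref{lem:moment} applies to $D$ with $Q=Q_y$. By the Cauchy--Schwarz inequality, the expectation in~\eqref{eq:fiber} is at most $e^{(1+4\eps)\E D}\,\pr(\phi\in\cB)^{1/2}$.

It remains to bound $\E D$. Each $X_x$ is a centered circular Gaussian of variance at most $b_N(y)=b+o(1)$. The heat equation and the bound on the Laplacian of $v_\delta$ give
\[
 \E D\le\frac q2\sum_{x}\int_0^{b_N(y)}\E\big|u_x+\sqrt{t/M}\,\xi\big|^{p-1}dt
 \le(1+\eps)\Lambda_0(b_N(y))\,r_N+C_\eps\sum_x|u_x|^{p-1}.
\]
Here we used $|z+z'|^{p-1}\le(1+\eps)|z'|^{p-1}+C_\eps|z|^{p-1}$ and $\E|\xi|^{p-1}=\Gamma(q/2)$. By~\eqref{eq:decay}, the last sum is at most $CJy_0^{-d}$. Since $b\le\theta$, the claim follows.
\end{proof}

\subsection{Upper bound on the flat set}
\begin{prop}\label{prop:flat}
Let $\theta\ge C_d$, so that $d\ge3$.
\begin{enumeratea}
\item If $a_\star>0$, then $\cZ(\cF_\rho)\le e^{-cN}$ for every small fixed $\rho$.
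\item If $a_\star=0$ and $p\ge3$, then $\cZ(\cF_\rho)\le CN^{1-2/d}$ for every small fixed $\rho$.
\item If $a_\star=0$, $p<3$ and $\rho=N^{-\kappa}$, then $\limsup r_N^{-1}\log\cZ(\cF_\rho)$ is at most $\Lambda$ and is less than $+\infty$.
\end{enumeratea}
\end{prop}
\begin{proof}
On $\cF_\rho$ we have $U\le M\rho^q$. In case a), $G_*<K(0)$, and the claim follows from~\eqref{eq:basic} with $y=1/N$. From now on $a_\star=0$, so $G_*=K(0)$. We repeatedly use
\begin{equation}\label{eq:split}
 U(\phi+\phi')\le(1+\eps)U(\phi)+C_\eps U(\phi').
\end{equation}

In Steps 1 and 2 we use~\eqref{eq:zero}. Let $X'$ be a point of $\cG_N$ that minimizes $\norm{\nabla(\Psi^\perp-X')}^2$, and let $T$ be the minimum. By (G1), $\pr(T\ge t)\le e^{-t}$. We bound $U(\phi)$ in terms of $T$ for $\phi=w_0+\Psi^\perp\in\cF_\rho$ in the ball. Note that $|w_0|^2\le\theta$.

\smallskip\emph{Step 1: $p>p_m$.} This includes case b). Write $\phi=w_0+X'+h$, so that $h$ has zero average and $\norm{\nabla h}^2=T$. We have $\norm h^2\le CN$ and
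\[
 \norm h_\infty\le\norm h_q\le\rho\sqrt M+CN^{1/q}\le2\rho\sqrt M .
\]
The Poincar\'e inequality gives $\norm h^2\le Cn^2T$, and so $E(h)\le CT$. Apply~\eqref{eq:GNS} with the power $p_m$ to $h/\sqrt M$. This yields $U(h)\le C\rho^{p-p_m}T$. If $\rho$ is small in terms of $\eps$, then by~\eqref{eq:split}
\[
 U(\phi)\le(1+\eps)U(w_0+X')+T/4\le Cr_N+T/4 .
\]
For $p\ge3$ we have $r_N\le1$, and b) follows.

Let $p<3$. Since $r_N=o(n^{d-2})$, we can choose $t_N$ with $r_N\ll t_N\ll n^{d-2}$. If $T\ge t_N$, then $U(\phi)\le T/2$. If $T<t_N$, then $\norm h^2=o(N)$, and the mass constraint and~\eqref{eq:LLN} give $|w_0|^2\le\theta-C_d+o(1)$. The quantity $\E|w_0+\sqrt{C_d}\,\xi|^q$ increases with $|w_0|$. So~\eqref{eq:LLN} gives $U(w_0+X')\le(\Lambda+o(1))r_N$. In both cases $U(\phi)\le(1+2\eps)\Lambda r_N+T/2$. Since $\E e^{T/2}\le2$ and $\eps$ is arbitrary, c) follows.

\smallskip\emph{Step 2: $p=p_m$.} Now $r_N=n^{d-2}$. Write $\phi=X'+h$, so that $h$ includes the constant mode and $\norm{\nabla h}^2=T$. We claim that, uniformly,
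\begin{equation}\label{eq:claim}
 U(\phi)-T\le Cr_N\qquad\text{and}\qquad U(\phi)-T\le(\Lambda+o(1))r_N .
\end{equation}
This proves c), because $U(\phi)\le M$ and $\E e^{\min(T,M)}\le1+M$.

Consider any sequence of pairs $(X',h)$ with $U(\phi)\ge T$. Then $T\le M\rho^q$ and $\norm h^2\le CN$, so
\[
 |\langle X',h\rangle|\le\norm{\Pi X'}\,\norm h+\norm{X'}\sqrt{T\log N}=o(N).
\]
The mass constraint now gives $\norm h^2\le(\theta-C_d+o(1))N$. By Lemma~\ref{lem:G}c), $\norm{h/\sqrt M}^2\le R_{p_m}+o(1)$. Also $E(h/\sqrt M)\to0$. By Lemma~\ref{lem:strict} we may apply~\eqref{eq:gap}, which gives $U(h)\le(1-\beta')(T+Cr_N)$. By~\eqref{eq:split} with the roles of the two terms exchanged,
\[
 T\le U(\phi)\le(1-\beta'/2)T+Cr_N .
\]
This proves the first bound in~\eqref{eq:claim}, and shows that $T\le Cr_N$.

Let $w_N$ be the multilinear interpolation of $h$, rescaled to $\dT^d$. Then $\int|\nabla w_N|^2\le T/r_N$ and $\int|w_N|^2\le\theta-C_d+o(1)$. Since $q<2d/(d-2)$, a subsequence converges to some $w$, weakly in $H^1$ and strongly in $L^q$. The piecewise constant extensions of $h$ have the same limit in $L^q$, as they differ from $w_N$ by at most $CN^{-1/q}T^{1/2}\to0$. Approximate $w$ in $L^q$ by continuous functions and use~\eqref{eq:LLN}. We get $U(\phi)/r_N\to g\int\E|w+\sqrt{C_d}\,\xi|^q$, while $\liminf T/r_N\ge\int|\nabla w|^2$. This proves the second bound.

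\smallskip\emph{Step 3: $p<p_m$.} By Lemma~\ref{lem:G}c), $\theta=C_d$, and so $\Lambda=\Lambda_0(C_d)$. Let $t_0:=(1+\eps)(\Lambda+2\eps)r_N$. By~\eqref{eq:basic} with $y=1/N$, the set $\{U\le t_0+1\}$ contributes at most $CNe^{t_0}$. We bound each slice $\cA_t:=\{t\le U<t+1\}$ with $t_0+1\le t\le M\rho^q$.

Let $A:=1$ if $p\le2$. If $p>2$, let $A\ge1$ be the constant $C_\eps$ of~\eqref{eq:split}. Define $s,y,y'$ by
\[
 t-t_0=\tfrac2qAMs^{q/2},\qquad\sigma(y)=As^{(p-1)/2},\qquad y':=y+C_0n^{-2}.
\]
Then $s\le C\rho^2$, and so $y\le N^{-c}$. Let $\cG$ be the set on which the two bounds of Lemma~\ref{lem:LLN}b) hold. We claim that
\begin{equation}\label{eq:jump}
 X\in\cG,\quad Q_{y'}(h)<M\sigma(y)s\quad\Longrightarrow\quad U(X+h)<t .
\end{equation}
By Lemma~\ref{lem:action}, $\norm h_q^2<Ms$, that is, $AU(h)<t-t_0$. For $p>2$, \eqref{eq:jump} now follows from~\eqref{eq:split}. For $p\le2$ we also use
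\[
 \norm h^2\le M\sigma(y)s/y\le CNy^\gamma\le N^{1-c}.
\]
By H\"older's inequality and $\norm X_\infty\le\log N$,
\[
 \norm{X+h}_q^q-\norm X_q^q-\norm h_q^q\le C\sum_x\big(|h_x|^p|X_x|+|h_x||X_x|^p\big)=o(N).
\]
So $U(X+h)\le U(X)+U(h)+o(r_N)$, and~\eqref{eq:jump} holds in this case too.

By (G1) and~\eqref{eq:jump}, $\pr(U(\Psi^{y'})\ge t)\le e^{-M\sigma(y)s}$. The definitions of $s$ and $y$ give $t-M\sigma(y)s=t_0-MA^{-2/(p-1)}\Sigma(y)$. So~\eqref{eq:basic}, applied with $y'$, yields
\[
 \log\cZ(\cA_t)\le t_0+Cn^{d-2}+N\big[\Theta(y)-\tau A^{-2/(p-1)}\Sigma(y)\big].
\]
For $p\le2$ the bracket is nonpositive by Lemma~\ref{lem:action}. If $2<p<p_m$, then $d=3$ and $\gamma<1/2$. Since $C_3-K'(y)\le C\sqrt y$, we have $\Theta(y)\le Cy^{3/2}=o(\Sigma(y))$, and the bracket is again nonpositive. Finally $n^{d-2}=o(r_N)$, there are at most $M$ slices, and $\eps$ is arbitrary.
\end{proof}

\subsection{Lower bound}
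\begin{prop}\label{prop:lower}
We have
\[
 \cZ\ge\begin{cases} cN&\text{if }\sM^+\ne\emptyset,\\ cN^{-1/2}&\text{if }a_\star=0,\ \theta<C_d,\\ cN^{-1}&\text{if }a_\star=0,\ \theta=C_d,\\ cN^{1-2/d}&\text{if }a_\star=0,\ \theta>C_d.\end{cases}
\]
If $p<3$, then $\liminf r_N^{-1}\log\cZ\ge\Lambda$.
\end{prop}
\begin{proof}
\emph{Step 1: the mass shell.} We treat two situations together.
\begin{itemize}
\item If $a\in\sM^+$, let $y:=L(\theta(1-a))>0$, and let $\varphi$ be a ground state of mass $a\nu$ with $\varphi_0\ne0$. For $z\in V$ and $t\in[0,2\pi]$, put $h_{z+x}:=\sqrt Me^{\mathrm it}\varphi_x$ for $x\in(-n/2,n/2]^d$.
\item If $a=a_\star=0$ and $\theta\le C_d$, let $h:=0$, and let $y=y_N$ solve $b_N(y)=\theta$. Then $y_N\to L(\theta)$.
\end{itemize}
For $\phi=h+X$, let $D_h(\phi):=U(\phi)-U(h)-dU(h)X$. This is a sum of nonnegative terms, one for each site. By Lemmas~\ref{lem:I} and~\ref{lem:G}, $h/\sqrt M$ solves the ground state equation with $\omega=y$, up to an error $O(e^{-cn})$. So on the ball,
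\[
 -\norm{\nabla\phi}^2+U(\phi)=y\norm\phi^2-M\big(I(a\nu)+ya\nu\big)-Q_y(X)+D_h(\phi)+o(1).
\]
Now use $\det(y-\Delta)\le e^{NK(y)}$ and $y\theta(1-a)-K(y)\ge-W(\theta(1-a))$. For any measurable $\Phi\ge0$ we get
\begin{equation}\label{eq:shell}
 \pi^{-N}e^{NG_*}\int_{\text{ball}}e^{-\norm{\nabla\phi}^2+U(\phi)-D_h(\phi)}\,\Phi(\phi)\,d\phi\ge c\,\E\big[\Phi(h+\Psi^y);\,\mathcal S\big],
\end{equation}
where $\mathcal S$ is the event $\theta N-1\le\norm{h+\Psi^y}^2\le\theta N$.

The mean of $\norm{h+\Psi^y}^2$ is $\theta N+o(1)$. Its standard deviation is of order $\sqrt N$ if $y$ stays away from $0$. When $h=0$ it always lies between $c\sqrt N$ and $\theta N$. By Lemma~\ref{lem:density}, $\pr(\mathcal S)\ge cN^{-1/2}$ in the first case and $\pr(\mathcal S)\ge c/N$ in the second. Taking $\Phi=1$ gives the second and third bounds.

\smallskip\emph{Step 2: translations and phases.} Let $a\in\sM^+$. The function $v$ is strictly convex, with positive definite Hessian away from $0$. Keeping only the site $z$, we find that on the ball
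\[
 D_h(\phi)\ge cM\big|\phi_z/\sqrt M-e^{\mathrm it}\varphi_0\big|^2 .
\]
At most $C$ sites have $|\phi_z|\ge\sqrt M|\varphi_0|/2$. Therefore $\sum_z\int_0^{2\pi}e^{-D_h(\phi)}dt\le CN^{-1/2}$. Sum~\eqref{eq:shell} with $\Phi=1$ over $z$ and integrate over $t$. This gives $CN^{-1/2}\cZ\ge cN\cdot N^{-1/2}$, which is the first bound.

\smallskip\emph{Step 3: the second term for $p<3$.} Take $a=a_\star$ in Step 1, $b:=\theta(1-a)$ and $\Phi=e^{D_h}$. Choose a convex, radial, Lipschitz function $f$ with $0\le f(z)\le|z|^q$ and $g\,\E f(\sqrt b\,\xi)\ge\Lambda_0(b)-\eps$. All but $O((\log N)^d)$ sites have $|h_x|\le1/N$. Call this set $V'$. Keeping only these sites, on $\mathcal S$ we have
\[
 D_h(h+\Psi^y)\ge g\,r_N\Big(\frac1N\sum_{x\in V'}f(\Psi^y_x)-o(1)\Big).
\]
Condition on the average of $\Psi^y$. The zero-average part is independent of it, and its variance at a site tends to $b$. By convexity and symmetry, the conditional mean of $f(\Psi^y_x)$ is at least $\E f(\sqrt b\,\xi)-o(1)$. The covariance of the zero-average part has norm at most $\min(1/y,Cn^2)$, and $y$ can tend to $0$ only if $d\ge3$. By (G2), $D_h\ge(\Lambda_0(b)-2\eps)r_N$ on $\mathcal S$, outside an event of probability $2e^{-cn}=o(\pr(\mathcal S))$. So~\eqref{eq:shell} gives the claim.

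\smallskip\emph{Step 4: $a_\star=0$ and $\theta>C_d$.} Restrict~\eqref{eq:zero} to $\Psi^\perp\in\cG_N$ and $|w_0|^2\le(\theta-C_d)/2$. This gives the fourth bound.

For $p<3$, take a smooth $w$ on $\dT^d$ with $\int|w|^2<\theta-C_d$, constant if $p>p_m$. Let $h_x:=w(x/n)$, with average $\bar h$. Restrict~\eqref{eq:zero} to $|w_0-\bar h|\le1/N$ and $\Psi^\perp\in h-\bar h+\cG_N$. Since $\cG_N$ is symmetric, the last event has probability at least $e^{-\norm{\nabla h}^2}\pr(\Psi^\perp\in\cG_N)$. By~\eqref{eq:LLN}, these configurations lie in the ball, and $U/r_N\to g\int\E|w+\sqrt{C_d}\,\xi|^q$ on them. Also $\norm{\nabla h}^2/r_N\to\int|\nabla w|^2$. Take the supremum over $w$.
\end{proof}

\section{Analysis of Phases}\label{sec:phases}

We fix $\theta$, and write $G_\nu$ and $\sM(\nu)$. By continuity, if $\nu_j\to\nu>0$ and $a_j\in\sM(\nu_j)$, then every limit point of $(a_j)$ lies in $\sM(\nu)$.

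\begin{lem}\label{lem:mono}
If $\nu<\nu'$, $a\in\sM^+(\nu)$ and $a'\in\sM(\nu')$, then $a\le a'$.
\end{lem}
\begin{proof}
Suppose that $a'<a$. Then
\[
 \big[G_{\nu'}(a)-G_{\nu'}(a')\big]-\big[G_\nu(a)-G_\nu(a')\big]=\theta\int_{a'}^a\big(I'(s\nu')-I'(s\nu)\big)\,ds .
\]
The left side is nonnegative. The right side is negative, since $I$ is concave, and strictly so on $(R_p,\infty)$, and $a\nu>R_p$.
\end{proof}

\begin{lem}\label{lem:first}
Suppose that $\theta<C_d$ or $p\ge p_m$. Then $a_\star=0$ for small $\nu$. If $\nu$ ranges over a bounded set and $a\in\sM^+(\nu)$, then $a\ge c$ and $L(\theta(1-a))\ge c$.
\end{lem}
\begin{proof}
Let $\varphi$ be a ground state of mass $m=a\nu$, so that $\omega=L(\theta(1-a))$.

Suppose that $\theta<C_d$. Then $G(a)-G(0)\ge a\theta\big(L(\theta)-\nu^{(p-1)/2}\big)$ for all $a$, which gives the first claim. Also $\omega\ge L(\theta)>0$, and $\omega m\le\norm\varphi_q^q\le m^{q/2}$ bounds $m$ from below.

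Suppose that $p\ge p_m$. Then $a_\star=0$ for $\nu\le R_p$, and $m>R_p>0$. By concavity, $\omega\ge-I'(R_p+)$, so it suffices to show that $I'(R_p+)<0$. By~\eqref{eq:omega}, it is enough to bound $\norm\varphi_q$ from below for ground states of mass slightly above $R_p$. These satisfy $\norm{\nabla\varphi}^2<\frac2q\norm\varphi_q^q$. If $p=p_m$, then Lemma~\ref{lem:strict} and~\eqref{eq:gap} force $\norm{\nabla\varphi}^2>\beta$. If $p>p_m$, then~\eqref{eq:GNS} with the power $p_m$ gives $\norm\varphi_q^q\le C\norm\varphi_q^{p-p_m}\norm{\nabla\varphi}^2$. Either way $\norm\varphi_q\ge c$.
\end{proof}

\begin{lem}\label{lem:two}
Let $p<p_m$, and suppose that $I$ is not differentiable at $m_0>0$. For all large $\theta$ there is $\nu\in[m_0/2,2m_0]$ such that $a_\star>0$ and $\sM(\nu)$ has at least two points.
\end{lem}
\begin{proof}
For $a\le1/2$ we have $G(a)\ge K(0)+\tau I(\nu/2)$. For $\theta\ge4$ we have $G(3/4)\le W(1)+\tau I(3\nu/4)$. Here $I(3\nu/4)<I(\nu/2)$, as $R_p=0$. So for large $\theta$, all minimizers exceed $1/2$ at $\nu=m_0/2$ and at $\nu=2m_0$. By Lemma~\ref{lem:mono}, $a_\star>0$ on the whole interval.

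Consider the set of $\nu$ in the interval that have a minimizer with $a\nu\le m_0$, and the set of those that have one with $a\nu\ge m_0$. These sets are closed and nonempty, and they cover the interval. So they meet. By Lemma~\ref{lem:G}, no minimizer has $a\nu=m_0$, and hence the two minimizers are distinct.
\end{proof}

\section{The Typical Function}\label{sec:typ}

In this section $\rho$ and $\eps$ are fixed. We describe the fibers of cores with small excess.

\begin{lem}\label{lem:near}
Consider a sequence of cores with $N\to\infty$ and $\cE\to0$. Along a subsequence, $a\to a'\in\sM$ and $y\to L(\theta(1-a'))\ge y_0$. Either $a'=0$ and eventually $S=\emptyset$, or $a'\in\sM^+$. There are points $z\in V$ and a ground state $\varphi$ of mass $a'\nu$, with $|\varphi|$ maximal at $0$, such that eventually every $\phi$ in the fiber satisfies
\[
 \max_{x\in(-n/2,n/2]^d}\big|\phi_{z+x}/\sqrt M-\varphi_x\big|\le3\delta .
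\]
\end{lem}
\begin{proof}
By Lemma~\ref{lem:slack} the cores are eventually not slack, so $y=L(\theta(1-a))\ge y_0$. Each of the three terms in~\eqref{eq:excess} tends to zero. The first gives $a'\in\sM$. If $a'=0$, then eventually $S=\emptyset$, since otherwise $m\ge\delta^2$. The last claim then holds with $\varphi=0$.

If $a'>0$, then $a'\in\sM^+$ by Lemma~\ref{lem:G}a). By the second term and Lemma~\ref{lem:I}b), translates of $\hat u$ converge in $\ell^2$ to a ground state $\varphi$, which we center at a maximum of $|\varphi|$. By~\eqref{eq:decay}, the corresponding point $z$ is at bounded distance from $S$, and so it is far from the cuts. Hence $\max_x|u_{z+x}-\varphi_x|\to0$. The third term gives $|u_x|\le\delta+o(1)$ off $S$, uniformly. On the fiber, $\phi/\sqrt M=u$ on $S$ and $|\phi_x|/\sqrt M\le\delta$ off $S$.
\end{proof}

\begin{lem}\label{lem:emp}
Let $f$ be as in Theorem~\ref{thm:typical}, and let $\eta>0$. Uniformly over cores, the set
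\[
 \cB:=\Big\{\phi:\Big|\frac1N\sum_xf(\phi_{x+\cdot})-\E f(\Psi^y_\infty)\Big|>\eta\Big\}
\]
satisfies $\cZ_{S,\zeta}(\cB)\le e^{-cN}$ for large $N$.
\end{lem}
\begin{proof}
All but $o(N)$ sites are at distance at least $(\log N)^2$ from $S$. Near such a site, $\sqrt M\,u=o(1)$ by~\eqref{eq:decay}. The covariance of $X$ is the Green's function of a random walk killed at rate $y\ge y_0$ and on hitting $S$. Near such a site it therefore differs from that of $\Psi^y_\infty$ by $o(1)$. So the spatial average of $f$ for $\sqrt M\,u+X$ has mean $\E f(\Psi^y_\infty)+o(1)$. It satisfies (G2) with $\ell=C/N$. Now apply Proposition~\ref{prop:core}.
\end{proof}

\section{Proofs of Main Theorems}\label{sec:pfs}

\subsection{Proof of Theorem~\ref{thm:free}}
All the lower bounds are in Proposition~\ref{prop:lower}. For the upper bounds when $\theta\ge C_d$, we choose $\rho$ as in Proposition~\ref{prop:flat}. That proposition gives the required bound for $\cZ(\cF_\rho)$, so it remains to treat the complement.

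a) Every core has $b\le\min(\theta(1-a),C_d)$ and $\cE\ge G(a)-G_*$. By~\eqref{eq:kappa}, \eqref{eq:sum} and Proposition~\ref{prop:core},
\[
 \log\cZ(\cF_\rho^c)\le\sup_{0\le a<1}\Big[-\frac N2(G(a)-G_*)+\Lambda_0\big(\min(\theta(1-a),C_d)\big)r_N\Big]+(C\eps+o(1))r_N .
\]
For each $\eta>0$, the range $a\le a_\star-\eta$ contributes at most $-cN$ to the supremum. Since $\Lambda_0$ is continuous and increasing, the supremum is at most
\[
 \big(\Lambda_0(\min(\theta(1-a_\star),C_d))+o(1)\big)r_N\le(\Lambda+o(1))r_N .
\]
Let $\eps\to0$. The upper bounds also show that $\log\cZ\le Cr_N$, so Proposition~\ref{prop:lower} gives $\Lambda<\infty$. Clearly $\Lambda>0$.

b) Now $r_N\le1$, and $J,y_0$ are fixed. So~\eqref{eq:sum} and Proposition~\ref{prop:core} give $\cZ(\cF_\rho^c)\le N^C$. This proves the bound $O(\log N)$.

Suppose that $\sM^+=\emptyset$. By Lemma~\ref{lem:near}, for large $N$ all cores with $S\ne\emptyset$ have $\cE\ge c$. They contribute at most $e^{-cN}$. If $\theta>C_d$ there are no other cores, and Proposition~\ref{prop:flat}b) finishes the proof.

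If $\theta<C_d$, the empty core has $y=L(\theta)$, $X=\Psi^y$ and $\Omega=0$ in~\eqref{eq:fiber}. Moreover $D\le U(X)$ and $\E e^{2D}\le C$. For a large constant $B$, (G2) applied to $\norm X_q$ gives $\pr(\norm X_q^q>BN)\le2\exp(-cN^{2/q})$. By the Cauchy--Schwarz inequality, this event is negligible in~\eqref{eq:fiber}. Outside it, $D\le C$. By Lemma~\ref{lem:density},
\[
 \E\big[e^{-y(\theta N-\norm X^2)};\ \norm X^2\le\theta N\big]\le CN^{-1/2}.
\]
Hence $\cZ\le CN^{-1/2}$. \qed

\subsection{Proof of Theorem~\ref{thm:phase}}
a) The set $\{\nu:a_\star>0\}$ is open. It is nonempty, because $I(\nu/2)/\nu\to-\infty$ as $\nu\to\infty$. By Lemmas~\ref{lem:G}b) and~\ref{lem:mono}, it is a half-line $(\nu_c,\infty)$. Under the additional hypothesis, $\nu_c>0$ by Lemma~\ref{lem:first}. By the same lemma, a limit point $a$ of minimizers as $\nu\downarrow\nu_c$ has $a>0$ and $L(\theta(1-a))>0$. So $a\in\sM^+(\nu_c)$ by Lemma~\ref{lem:G}a).

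b) By Lemma~\ref{lem:mono}, the open intervals $(\min\sM(\nu),\max\sM(\nu))$ with $\nu>\nu_c$ are pairwise disjoint. Only countably many of them can be nonempty.

c) Combine Lemmas~\ref{lem:corner} and~\ref{lem:two}. \qed

\subsection{Proof of Theorem~\ref{thm:typical}}
If $\theta\ge C_d$, fix $\rho\le\eta$ small enough for parts a) and b) of Proposition~\ref{prop:flat}. Take $\eps$ so small that $3\delta\le\eta/4$. We call a set \emph{negligible} if its weight is $o(\cZ)$. Since $\cZ\ge c/N$, exponentially small weights are negligible.

For any fixed $\eta_1>0$, the cores with $\cE\ge\eta_1$ are negligible, by~\eqref{eq:sum} and Proposition~\ref{prop:core}. By Lemma~\ref{lem:near}, if $\eta_1$ is small and $N$ is large, every other core is close to some $a'\in\sM^+\cup(\sM\cap\{0\})$, in the following sense. The differences $a-a'$ and $y-L(\theta(1-a'))$ are as small as we please, and~\eqref{eq:profile} holds on the fiber for $a'$, with error $\eta/4$. Also $a'=0$ only if $S=\emptyset$. By Lemma~\ref{lem:emp} and the continuity of $y\mapsto\E f(\Psi^y_\infty)$, \eqref{eq:local} holds for $a'$ with error $\eta/2$, outside a negligible set.

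If $\theta\ge C_d$ and $a_\star>0$, the flat set is negligible. If $\theta\ge C_d$ and $a_\star=0$, flat functions satisfy~\eqref{eq:profile} with $a=0$, and~\eqref{eq:local} is not required, since $L(\theta)=0$. It remains to check which mass fractions survive.

Let $p\ge3$. If $\sM^+=\emptyset$, then $a'=0=a_\star$ and we are done. If $\sM^+\neq\emptyset$, then $\cZ\ge cN$. The empty core has weight $O(1)$ by Proposition~\ref{prop:core}, and the flat set has weight $o(N)$ by Proposition~\ref{prop:flat}. So both are negligible, and $a'\in\sM^+$.

Let $p<3$, so that $\log\cZ\ge(\Lambda-o(1))r_N$. Suppose first that $\theta\ge C_d$ and $a_\star=0$. Every core has
\[
 \Lambda_0(b)\le\Lambda_0(K'(y_0))<\Lambda_0(C_d)\le\Lambda,
\]
and $y_0$ does not depend on $\eps$. For small $\eps$, Proposition~\ref{prop:core} shows that the whole complement of $\cF_\rho$ is negligible.

In the other cases $\Lambda=\Lambda_0(\theta(1-a_\star))$ and $L(\theta(1-a_\star))>0$. Before choosing $\eps$, fix $\eta_2>0$ so small that the following holds for $|a'-a_\star|\le2\eta_2$. Every centered ground state of mass $a'\nu$ is within $\eta/4$ in $\ell^2$ of a ground state of mass $a_\star\nu$ whose maximum is within a bounded distance of the origin, and the two values of $\E f(\Psi_\infty^y)$ differ by at most $\eta/2$. This is possible by Lemma~\ref{lem:I}b), and the first part is trivial if $a_\star=0$. Recentering at that maximum only shifts $z$, at the cost of an error $o(1)$. Cores with $a\ge a_\star+\eta_2$ have $\Lambda_0(b)\le\Lambda_0(\theta(1-a_\star-\eta_2))<\Lambda$. For small $\eps$ they are negligible, by Proposition~\ref{prop:core}. For the remaining cores $a_\star\le a'\le a_\star+2\eta_2$, and so $a'$ may be replaced by $a_\star$. \qed

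\section{Discussion and Further Questions}\label{sec:disc}

\subsection{The coefficient of $\log N$}
For $p\ge3$ and $\sM^+\neq\emptyset$, we have shown only that $\log Z_N-NF$ lies between $\log N-C$ and $C\log N$. We expect the lower bound to be the truth when the optimizer is nondegenerate modulo phase, but we cannot prove nondegeneracy in general. For $p\ge3$, $\theta=C_d$ and $\sM^+=\emptyset$, we have proved the bound $O(\log N)$ without a matching lower bound on the error.

\subsection{Multi-soliton states and uniqueness}
Theorem~\ref{thm:typical} excludes states with several solitons for all parameters, including those at which $\sM$ has several points. Theorem~\ref{thm:phase}c) concerns powers just below $p_m$. We do not know whether the exceptional set in Theorem~\ref{thm:phase}b) is empty for $p\ge p_m$.

\subsection{Massless radiation}
When $\theta\ge C_d$ and no soliton is selected, Theorem~\ref{thm:typical} does not describe the local limit. For $p>3$ this is done in~\cite{KR}. For $p=p_m$, formula~\eqref{eq:Lam2} suggests that the radiation has a macroscopic profile $w$. It would be interesting to know for which parameters this profile is not constant.

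\end{document}
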